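\documentclass[aps,twocolumn,amsmath,amssymb,floatfix]{revtex4}
\newcommand{\ave}[1]{\langle #1 \rangle}

\begin{document}

\title{Charge Transfer Correlations and Sharp Bounds on the QGP Component}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A midrapidity dip in the charge transfer fluctuation has been proposed as
a QGP signal, and recent net charge analyses test for a QGP by assuming a
charge conservation kernel or a diffusion history. We show that the dip is
neither necessary nor sufficient for a second component, and we replace it
with inequalities. For any log-concave kernel of unknown range, two net
charge variances give an optimal upper bound on the early charge
susceptibility. In the two component model they also give an optimal lower
bound. With a gaussian kernel and gaussian thermal smearing, these lie
within factors $2$ and $3/5$ of the true value for every conservation
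range, which separates a QGP from a hadron gas. A local version bounds the
short range component at each rapidity from an arbitrarily narrow window.
For gaussian diffusion with any history of pair creation, we give local
bounds that converge to the exact answer.
\end{abstract}

\maketitle

\section{Introduction}

The charge correlations of a relativistic heavy-ion collision should record
whether the system passed through a quark-gluon plasma (QGP). A QGP carries
less squared charge per unit entropy than a hadron gas \cite{AHM,JK}. It
must therefore create most of its charged pairs late, and late pairs have
little time to separate in rapidity \cite{BDP,Pratt}. The problem is to
find out, at each rapidity, how many of the pairs are short ranged.

Shi and Jeon \cite{SJ} approached this problem through the charge transfer
$u(y)=[Q_F(y)-Q_B(y)]/2$, where $Q_F$ and $Q_B$ are the net charges on the
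two sides of a cut at $y$. In elementary collisions its variance obeys the
Thomas-Chao-Quigg relationship \cite{QT,CQ}
\begin{equation}
D_u(y)=\kappa\, n(y),\qquad n(y)\equiv dN_{\rm ch}/dy ,
\label{eq:TCQ}
\end{equation}
with constant $\kappa$. They found that a short range component
concentrated at midrapidity gives $\kappa(y)=D_u(y)/n(y)$ a minimum. They
proposed this minimum as a general QGP signal, and its width as the size of
the QGP when the window is much wider than the QGP. Narrower windows were
treated in Ref.~\cite{JSB} by fixing the hadronic correlation length and
the form of the profiles in advance.

Most other work concerns the net charge fluctuation and the balance
function at midrapidity, including the effects of diffusion
\cite{SS,Raj,LSS}, two waves of charge production \cite{Pratt,PMR}, local
conservation \cite{Vov} and acceptance \cite{Chr}. Parra {\it et al.}
\cite{Parra} analyzed the ALICE data \cite{ALICE} with a gaussian
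conservation kernel. They found moderate evidence for a QGP, with a
strength that depends on the prior for the conservation range. Savchuk
\cite{Sav} described the same data in (3+1)D hydrodynamics and excluded a
hadron gas at realistic values of the diffusivity. Both analyses calculate
forward from a chosen kernel or history. Such input is needed because a
small fluctuation can mean either few early pairs or early pairs that have
not moved far.

In this work, we prove bounds that separate these two possibilities without
knowing the correlation length. The idea is as follows. Let $S(s)$ count
the early pairs whose members end up more than $s$ apart, so that $S(0)$ is
the number we want. Two measurements fix, in effect, the height and the
slope of $\ln S$ at some separation. For the usual kernels $\ln S$ is
concave, and so extrapolating along a straight line can only overestimate
$S(0)$. The straight line is the exponential correlation that solves
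Eq.~(\ref{eq:TCQ}) in Ref.~\cite{SJ}. Here it turns out to be the extreme
member of a large class.

Our main results are the optimal bounds (\ref{eq:main}), their uniform
accuracy (\ref{eq:factor2}), and the local bounds (\ref{eq:local}) and
(\ref{eq:hier}). To our knowledge, no bounds of this kind have been given
for charge fluctuations. The mathematical tools are classical. We use the
sign change method for log-concave tails \cite{KPB,BM}, the
Chebyshev-Markov-Stieltjes inequalities \cite{KS} and total positivity
\cite{KM,Karlin}.

The next section defines the observable and the assumptions. In
Sect.~\ref{sec:one} we show why the dip is not enough. The bounds are
derived in Sect.~\ref{sec:multi}, and Sect.~\ref{sec:sum} summarizes them
along with their limits. Two longer proofs are given in the appendices.

\section{Charge Transfer Correlations}

We allow the two cuts to differ and define
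$D_u(y,y')=\ave{\delta u(y)\,\delta u(y')}$, where $\delta X=X-\ave{X}$.
Since $-\partial_y u$ is the net charge density,
\begin{equation}
\partial_y\partial_{y'}D_u(y,y')=n(y)\,\delta(y-y')-B(y,y') .
\end{equation}
Here $B$ is the unnormalized balance function, the connected density of
unlike-sign pairs minus that of like-sign pairs. A finite window changes
$u(y)$ by an amount independent of $y$, so $B$ has no edge effect. Charge
conservation gives
\begin{align}
n(y)&=\int_{-\infty}^\infty dy'\,B(y,y') ,\nonumber\\
D_u(y)&=\int_{-\infty}^y dy'\int_y^\infty dy''\,B(y',y'') .
\label{eq:sum}
\end{align}

In terms of $Y=(y+y')/2$ and $r=y-y'$, we consider
\begin{align}
B(Y,r)={}&\lambda(Y)\,\phi(r)+\int ds\,\phi(r-s)\nonumber\\
&\times\left[\chi(Y)K(Y,s)+m(Y,s)\right] .
\label{eq:model}
\end{align}
All terms are non-negative and even in $r$ and $s$. The variable $s$ is the
separation of a pair at freeze-out, and the normalized function $\phi$ is
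the thermal smearing. The earliest wave of charges has density $\chi$ and
normalized conservation kernel $K$. Charges made at freeze-out have density
$\lambda$, and $m$ describes those made in between. We write
\begin{equation}
\chi_m=\int ds\,m ,\qquad \Lambda=\lambda+\chi_m ,
\end{equation}
and call $\Lambda(Y)$ the short range density. At each $Y$ we assume that

(i) $\ln K$ is concave in $s$, and

(ii) $m/K$ does not increase with $|s|$, with $m=0$ where $K=0$.

\noindent
Assumption (i) holds for gaussian, exponential and box kernels of any
width, and for their convolutions. Assumption (ii) says that later pairs
are less widely separated. The dependence on $Y$ is unrestricted.

This class contains the two component model of Ref.~\cite{SJ},
$B=\Phi_1(Y)R_1(r)+\Phi_2(Y)R_2(r)$, with correlation lengths
$\gamma_1>\gamma_2$ and QGP profile $\Phi_2$. To see this, take $\phi=R_2$
and $m=0$. For gaussian $R_i$, the kernel $K$ is gaussian, $\chi=\Phi_1$
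and $\lambda=\Phi_2$. For exponential $R_i$, a Fourier transform shows that
$R_1=\theta R_2+(1-\theta)R_2*R_1$ with $\theta=\gamma_2^2/\gamma_1^2$, so
that $K=R_1$.

Away from the ends of the fireball, the model of Ref.~\cite{Parra} is the
boost invariant case with $m=0$ and a gaussian $K$ of width $\sigma_y$.
There $\chi$ is the early susceptibility per unit rapidity,
\begin{equation}
\chi/n=\omega/\gamma_Q ,
\end{equation}
where $\gamma_Q\simeq1.67$ accounts for resonance decays. The reference
values are $\omega=0.36$ for a QGP and $\omega=1.1$ for a hadron gas. The
two gaussian parametrization of Ref.~\cite{Sav} adds a narrower gaussian
$m$.

We will use two standard facts. First, the tail integral of a log-concave
function is log-concave \cite{Karlin}. Second, multiplying a positive
weight by an increasing function raises the average of any increasing
function. This is Chebyshev's inequality. It implies that the ratio of two
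power series with positive coefficients increases if the ratio of their
coefficients does.

\section{Single Component Model}
\label{sec:one}

For one species of clusters, $B=F(Y)R(r)$ up to normalization, and
Eq.~(\ref{eq:sum}) becomes
\begin{align}
n(y)&=\int_{-\infty}^\infty dr\,R(r)F(y+r/2) ,\nonumber\\
D_u(y)&=\int_0^\infty dr\,R(r)\int_{y-r/2}^{y+r/2}dY\,F(Y) .
\end{align}
Take a gaussian $R$ of width $\gamma$ and the profile
$F=1/[1+\epsilon\cosh(Y/a)]$. This is parameter set 1 of Ref.~\cite{SJ}
with the Woods-Saxon form symmetrized. A wide plateau means small
$\epsilon$. Inserting $F\simeq1-\epsilon\cosh(Y/a)$ and setting
$\zeta=\gamma/2a$, we find
\begin{align}
\kappa(y)&=\frac{\gamma}{\sqrt{2\pi}}
\left[1+\epsilon\,C\cosh\frac{y}{a}+O(\epsilon^2)\right] ,\nonumber\\
C&=e^{\zeta^2/2}\left(1-\frac1\zeta\int_0^\zeta dx\,e^{-x^2/2}\right)>0 .
\end{align}
The remainder in $F$ and its first two derivatives are bounded by a
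constant times $\epsilon^2\cosh^2(Y/a)$, which is integrable against $R$.
The expansion may therefore be differentiated twice, and $\kappa''(0)>0$
for every sufficiently wide plateau. Thus a single component with a
constant correlation length can produce a minimum at midrapidity.

This minimum is shallow, but a deep one does not establish two components
either. Let $n$ and $D_u$ come from any continuous, positive and integrable
$B$. Equation (\ref{eq:sum}) gives $|D_u'|<n$ and $D_u(\pm\infty)=0$.
Define
\begin{equation}
\alpha_\pm(y)=\sqrt{D_u(y)}\,
\exp\left[\pm\int_0^y\frac{dz}{2\kappa(z)}\right] ,
\end{equation}
and let $B_*$ be the symmetric function with
\begin{equation}
B_*(y,y')=-\alpha_+'(y)\,\alpha_-'(y')\qquad (y\le y') .
\end{equation}
It is positive, because $\alpha_\pm'/\alpha_\pm=(D_u'\pm n)/2D_u$. Since
$\alpha_+(-\infty)=\alpha_-(\infty)=0$, its charge transfer fluctuation is
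$\alpha_+\alpha_-=D_u$, and its spectrum is
$\alpha_+'\alpha_--\alpha_+\alpha_-'=n$. Hence any two component curve is
reproduced exactly by a single exponential correlation with local length
$2\kappa(y)$.

Conversely, two components with flat profiles give a constant $\kappa$
whatever their shares. The ratio $\kappa(y)$ measures a mean length and
cannot count pairs. To count them we must use more than one separation.

\section{Multi Component Model}
\label{sec:multi}

\subsection{Net Charge Fluctuation}

We begin with a boost invariant system, where $\lambda+\chi_m+\chi=n$.
Consider two centered windows of widths $\Delta_1<\Delta_2$. Following
Refs.~\cite{Vov,Parra}, let $p_i(\eta)$ be the probability that a particle
emitted at space-time rapidity $\eta$ is accepted in window $i$, momentum
cuts included. With $W_i(s)=\int d\eta\,p_i(\eta)p_i(\eta+s)$, the net
charge variance is
\begin{equation}
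\ave{\delta Q_i^2}=n\!\int\! d\eta\,p_i-\lambda W_i(0)
-\!\int\! ds\,(\chi K+m)W_i .
\end{equation}
We eliminate $\lambda$ and integrate by parts to get
\begin{align}
a_i&\equiv\ave{\delta Q_i^2}-n\int d\eta\,p_i(1-p_i)\nonumber\\
&=\int_0^\infty ds\,v_i(s)S(s) ,
\label{eq:ai}
\end{align}
where $v_i=-W_i'$ and
\begin{equation}
S(s)=\int_{|s'|>s}ds'\,(\chi K+m)\equiv S_1(s)+S_m(s) .
\end{equation}
The $a_i$ are measured, and the $v_i$ follow from the single particle
emission model.

If $p_i$ is even and strictly decreasing in $|\eta|$, then
\begin{equation}
v_i(s)=\int_0^\infty dx\,|p_i'(x)|\,[p_i(x-s)-p_i(x+s)]>0
\end{equation}
for $s>0$. This is true of a blast wave with temperature below the pion
mass. Its $p_i$ is a superposition of symmetric intervals convolved with
$\cosh x\,e^{-z\cosh x}$, and this function decreases with $|x|$ for
$z\ge1$.

Suppose for now that $h=v_2/v_1$ is strictly increasing, so that the wider
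window is relatively more sensitive to wide pairs. For a gaussian $\phi$ of
width $b$,
\begin{equation}
v_i(s)=2e^{-s^2/2b^2}\int_0^{\Delta_i}dx\,\phi(x)\sinh\frac{xs}{b^2} .
\label{eq:vgauss}
\end{equation}
In this case $h$ increases for any two windows, because
$\sinh(x's)/\sinh(xs)$ does for $x'>x$.

Now match the two measurements once with an exponential tail and once with
a linear tail:
\begin{align}
a_i&=A_+\int_0^\infty ds\,v_i(s)\,e^{-ks} ,\label{eq:Aplus}\\
a_i&=A_-\int_0^\ell ds\,v_i(s)\,(1-s/\ell) .\label{eq:Aminus}
\end{align}
Each pair of equations has exactly one solution. Indeed, $a_2/a_1$ is the
average of $h$ with weight $v_1S$. As $S$ decreases to zero, this average
lies strictly between $h(0^+)$ and $\int v_2/\int v_1$. By Chebyshev's
inequality, the ratio of the right hand sides sweeps this interval
monotonically as $1/k$ or $\ell$ goes from $0$ to $\infty$.

Our first result is that (i) and (ii) imply
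\begin{equation}
\chi\le A_+ ,\qquad A_-\le\chi+\chi_m .
\label{eq:main}
\end{equation}
In particular, $A_-\le\chi\le A_+$ in a two component model.

To prove the upper bound, let $c=\int v_1S_1/a_1\le1$ and consider
\begin{equation}
d(s)=S_1(s)/c-A_+e^{-ks} .
\end{equation}
By (ii), $S/S_1$ does not increase. The average of $h$ with weight $v_1S_1$
is therefore at least $a_2/a_1$, and so
\begin{equation}
\int ds\,v_1d=0 ,\qquad \int ds\,h\,v_1d\ge0 .
\label{eq:orth}
\end{equation}
Suppose that $\chi>A_+$. Then $\ln(S_1/c)-\ln(A_+e^{-ks})$ is positive at
$s=0$, and it is concave by (i). Hence $d>0$ below some $s_0$ and $d\le0$
above it. The first relation in Eq.~(\ref{eq:orth}) makes $s_0$ finite. It
follows that
\begin{equation}
\int ds\,[h(s)-h(s_0)]\,v_1(s)\,d(s)<0 ,
\label{eq:contra}
\end{equation}
which contradicts Eq.~(\ref{eq:orth}).

For the lower bound, note that $\chi K+m$ does not increase with $|s|$, so
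$S$ is convex. The function $d=A_-\max(1-s/\ell,0)-S$ is then concave on
$[0,\ell]$ and non-positive for $s\ge\ell$. It is also orthogonal to $v_1$
and $v_2$. If $A_->S(0)$, it changes sign once, from positive to negative,
and Eq.~(\ref{eq:contra}) is again a contradiction. This proves
Eq.~(\ref{eq:main}).

Neither bound can be improved using $a_1$, $a_2$ and $n$. A box kernel with
$\chi=A_-$ and $m=0$ reproduces these three numbers. So does an exponential
kernel with $\chi=A_+$ and $m=0$, whenever $A_+$ does not exceed the trivial
limit $n$. Also, $A_+$ increases with $a_1$ and decreases with $a_2$, so
errors can be included by evaluating it at one corner of the error box.

The upper bound survives if the acceptance gives a non-monotonic $h$. Choose
any strictly increasing $\bar h\ge h$ and replace $v_2$ by $\bar h v_1$ on
the right of Eq.~(\ref{eq:Aplus}). If these equations have a solution,
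Eq.~(\ref{eq:orth}) holds with $\bar h$ in place of $h$, and the proof is
unchanged.

One might expect the bounds to become useless when the conservation range
is much smaller than the thermal width or much larger than the window. They
do not. Let $\phi$ be gaussian, and choose $\Delta_1^2\le3b^2/2$ and
$\Delta_2^2\le3b^2$. If the true system has $m=0$, then
$A_+/A_-\le10/3$ for every log-concave $K$. If its $K$ is gaussian, then
for {\em every} $\sigma_y>0$,
\begin{equation}
\tfrac35\,\chi\le A_-\le\chi\le A_+\le2\chi .
\label{eq:factor2}
\end{equation}
The proof is in Appendix~\ref{app:two}.

These factors are small enough to decide between the two scenarios of
Ref.~\cite{Parra}. A QGP with $\omega=0.36$ yields the bound
$\omega\le0.72$ or better. This excludes a hadron gas with any log-concave
kernel, however short its range. A hadron gas with $\omega=1.1$ yields
$\omega\ge0.66$ or better, which excludes the two component QGP scenario.
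No prior for the range is involved.

\subsection{Charge Transfer Correlation}

We now give up boost invariance and take $\phi$ to be a gaussian of width
$b$. The sum and the difference of two independent gaussian displacements
of equal width are independent. Thermal smearing then has exactly the form
(\ref{eq:model}), with the smearing in $Y$ absorbed into $\lambda$,
$\chi K$ and $m$.

Fix $Y$ and divide the measured correlation by the thermal shape:
\begin{align}
T(r)&\equiv B(Y,r)/\phi(r)\nonumber\\
&=\lambda+\int ds\,(\chi K+m)\,e^{-s^2/2b^2}\cosh\frac{rs}{b^2} .
\end{align}
Choose $0\le r_0<r_1<r_2$ with equally spaced squares. With $T_j=T(r_j)$,
define
\begin{equation}
J=\frac{(T_1-T_0)(T_2-T_1)}{T_2-2T_1+T_0} ,
\end{equation}
and set $J=0$ if $T$ is constant. The local form of our bound is
\begin{equation}
\Lambda(Y)\ge T_1-2J .
\label{eq:local}
\end{equation}

To derive it, note that the factor $e^{-s^2/2b^2}$ preserves (i) and (ii).
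Let $\tilde S$, $\tilde\chi$ and $\tilde\chi_m$ include this factor. The
differences $a_i=T_i-T_{i-1}$ have the form $\int v_i\tilde S$ of
Eq.~(\ref{eq:ai}), with
\begin{equation}
v_i(s)=\sum_{j\ge1}\frac{r_i^{2j}-r_{i-1}^{2j}}{b^{4j}(2j-1)!}\,s^{2j-1} .
\end{equation}
The ratio of the coefficients in $v_2$ and $v_1$ is
$\int_{r_1}^{r_2}r^{2j-1}dr/\int_{r_0}^{r_1}r^{2j-1}dr$, which increases
with $j$. Hence $h$ increases. Equation (\ref{eq:Aplus}) has a solution with
$k>r_2/b^2$, since the ratio of its two integrals diverges at that value.
The previous proof then gives $\tilde\chi\le A_+$.

The exponential tail corresponds to
\begin{equation}
T_j=\hbox{const}+\frac{A_+}{1-r_j^2/(k^2b^4)} .
\label{eq:pade}
\end{equation}
Substitution shows that $2J$ equals the last term at $j=1$, so the constant
is $T_1-2J$. If $r_0=0$, the constant is also $T(0)-A_+$. Therefore
\begin{equation}
T_1-2J\le T(0)-\tilde\chi=\lambda+\tilde\chi_m\le\Lambda .
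\end{equation}

If $r_0>0$, let $v_0=(r_0/b^2)\sinh(r_0s/b^2)$ and
$I[f]=f(0)+\int_0^\infty v_0f$. The constant in Eq.~(\ref{eq:pade}) is then
$T_0-I[A_+e^{-ks}]$. In this case we take $m=0$, so that
$T_0=\lambda+I[\tilde S]$, and we must show $I[d]\le0$ for
$d=\tilde S-A_+e^{-ks}$. We already have $d(0)\le0$. The functions
$v_0,v_1,v_2$ are integrals of $\partial_r[r\sinh(rs/b^2)]/b^2$ over
successive intervals. This kernel is a power series in $rs$ with
non-negative coefficients and is thus totally positive \cite{Karlin}. So
$(v_0,v_1,v_2)$ is an ordered triple in the sense of
Appendix~\ref{app:two}, and Eq.~(\ref{eq:signs}) gives $\int v_0d\le0$.
Equation (\ref{eq:local}) therefore holds for $r_0=0$ with any $m$, and for
any $r_0$ in a two component model. The second form avoids the region of
Bose-Einstein and Coulomb correlations.

Unlike the dip, this signal has no false positives within the class. A
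single component gives $T_1-2J\le0$, whatever its profile and however its
correlation length varies with $Y$. The region where $T_1-2J>0$ thus lies
inside the region occupied by the short range component. The coefficient $2$
cannot be lowered, since a single exponential $K$ of vanishing range has
$T_1\to\chi$ and $J\to\chi/2$. Only particles within $r_2/2$ of $Y$ are
used, so the window need not contain the QGP.

For a gaussian $K$ and $m=0$, the numbers $T_j-\lambda$ form a geometric
sequence. Aitken's extrapolation $T_1-J$ then equals $\lambda$ exactly, and
with $x=b^2/(b^2+\sigma_y^2)$,
\begin{equation}
J=\chi\sqrt{x}\;e^{(1-x)r_1^2/2b^2} .
\end{equation}
For $r_1\le b$ the bound falls short of $\lambda$ by $J\le\chi$, because
$xe^{1-x}\le1$. For the ratio $\gamma_2/\gamma_1=1/4$ used in
Ref.~\cite{SJ}, we have $J\le0.40\,\chi$. The signal is then positive
wherever the QGP supplies more than $29\%$ of the pairs.

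Within the gaussian model of Ref.~\cite{SJ}, we thus recover the whole QGP
profile as $\Phi_2(Y)=T_1-J$, without knowing $\gamma_1$. The same formula
is exact in the exponential model if $T=B/R_2$ and the $r_j$ themselves are
equally spaced.

\subsection{Continuous Charge Production}

When the intermediate wave $m$ is large, as in Ref.~\cite{Sav}, the above
bounds remain true but can be loose. For gaussian diffusion this loss can be
removed.

Let pairs be created at an arbitrary non-negative rate in $\eta$ and proper
time $\tau$. Let them diffuse with an arbitrary coefficient $D(\tau)$ and
then undergo gaussian smearing. Each creation time contributes a gaussian in
$r$, and earlier times give wider ones \cite{Raj,LSS}. Hence
\begin{equation}
B(Y,r)=\int_{t\ge t_0}\mu_Y(dt)\,e^{-tr^2} ,
\label{eq:mix}
\end{equation}
where $\mu_Y$ is a finite positive measure and $t_0>0$. The earliest wave is
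the term $B_1=\mu_Y(\{t_0\})\,e^{-t_0r^2}$, which we take to be nonzero, and
$\Lambda=\int dr\,(B-B_1)$. We treat $\mu_Y$, $t_0$ and the thermal width as
unknown.

Fix any $\Delta>0$ and measure $B$ at the $2N$ separations given by
$r_j^2=j\Delta^2/(2N-1)$, $j=0,\dots,2N-1$. Exactly one positive sum of at
most $N$ centered gaussians passes through these values. This is Prony's
fit. Call its widest term $G_N(r)$ and the sum of its other terms $H_N(r)$,
and define
\begin{equation}
\Lambda_N(Y)=\int_{|r|\le\Delta}\!dr\,(B-G_N)+\int_{|r|>\Delta}\!dr\,H_N .
\end{equation}
In Appendix~\ref{app:gauss} we prove that
\begin{equation}
\Lambda_N(Y)\le\Lambda(Y) ,\qquad
\lim_{N\to\infty}\Lambda_N(Y)=\Lambda(Y) .
\label{eq:hier}
\end{equation}
Equality holds as soon as $B$ contains at most $N$ gaussians.

A fit with too few waves therefore still gives a valid bound. In a boost
invariant system, $n-\Lambda_N$ is an upper bound on the initial
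susceptibility and converges to it. Neither the diffusivity nor the later
history of the susceptibility enters. For the parametrization of
Ref.~\cite{Sav} with gaussian smearing, $N=3$ is already exact.

\subsection{Forward-Backward Charge Correlation}

If the diffusion coefficient depends on rapidity, Eq.~(\ref{eq:mix}) fails
and (i) is not guaranteed. A cruder bound is still available. Write the
earliest wave as
\begin{equation}
B_1(y,y')=\int d\eta\,\chi_0(\eta)\,P(y|\eta)\,P(y'|\eta) .
\end{equation}
Here $P$ describes one dimensional diffusion, with any dependence of the
drift and the coefficient on $\eta$ and $\tau$, followed by log-concave
smearing.

By the Karlin-McGregor theorem \cite{KM}, the transition probabilities of a
diffusion on a line have non-negative determinants for ordered starting
points and ordered target intervals. For $2\times2$ determinants,
log-concave smearing preserves this property \cite{Karlin}. Take disjoint
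backward, middle and forward windows $L<M<R$, and let $B(L,M)$ denote the
integral of $B$ over $L\times M$. Then
\begin{equation}
B_1(L,M)B_1(M,R)-B_1(L,R)B_1(M,M)\ge0 ,
\end{equation}
because the left side is an integral over $\eta<\eta'$ of
$\chi_0(\eta)\chi_0(\eta')$ times two such determinants.

Suppose that $B\ge B_1$ and that later pairs do not connect $L$ with $R$.
Then $B_1(M,M)\le B(L,M)B(M,R)/B(L,R)$. By Eq.~(\ref{eq:sum}), the number of
early charges in $M$ obeys $N_1(M)\le N_{\rm ch}(M)-B(M,M)+B_1(M,M)$.
Therefore
\begin{equation}
N_1(M)\le\ave{\delta Q_M^2}
-\frac{\ave{\delta Q_L\delta Q_M}\ave{\delta Q_M\delta Q_R}}
{\ave{\delta Q_L\delta Q_R}} .
\end{equation}
If later pairs supply at most a fraction $\varepsilon$ of the $L$-$R$
covariance, the last term is divided by $1-\varepsilon$. This term has the
form of the three subevent formula of flow analysis \cite{PV}. Here it is a
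charge conservation correction taken from the data, and it is never too
small.

\section{Summary}
\label{sec:sum}

A minimum of $\kappa(y)$ can occur without a second component, and a second
component can be present without a minimum. Correlations between different
cuts do better. Two net charge variances bound the early susceptibility
optimally over all log-concave conservation kernels. In the gaussian two
component case the upper bound is within a factor $2$ of the truth at every
conservation range, while the QGP and hadron gas values differ by a factor
$3$. Three values of $B(Y,r)$ bound the short range density at each
rapidity, and for gaussian diffusion further values determine it exactly.

The short range density includes resonance decays. With the parameters of
Ref.~\cite{Parra}, a hadron gas has $\Lambda/n\simeq0.34$ and a QGP has
$\Lambda/n\simeq0.78$. A QGP is therefore indicated when the lower bound
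exceeds the hadronic share.

These results concern a one dimensional description in which later waves add
pairs and the two partners are smeared independently. Transverse
correlations between the partners, which Ref.~\cite{Sav} includes, are not
covered, and Bose-Einstein and Coulomb correlations must be removed first.
The constants in Eq.~(\ref{eq:factor2}) are proved for gaussian smearing and
exact data. The precision required grows as $\sigma_y/b\to0$, where the
$a_i$ vanish like $\sigma_y^2$, and it also grows with the order $N$. We
have not applied the bounds to data.

\appendix

\section{Proof of Eq.~(\ref{eq:factor2})}
\label{app:two}

Here $m=0$, so $S$ is both log-concave and convex. Let $A_\pm[g,g']$ be the
solutions of Eqs.~(\ref{eq:Aplus}) and (\ref{eq:Aminus}) when $(v_1,v_2)$
is replaced by $(g,g')$ there and in Eq.~(\ref{eq:ai}). Call three positive
functions $(g_1,g_2,g_3)$ {\em ordered} if $g_2/g_1$ and $g_3/g_2$ strictly
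increase and $\det[g_i(s_j)]\ge0$ for $s_1<s_2<s_3$.

Let $d=S-A_+e^{-ks}$ be orthogonal to two members of an ordered triple. By
log-concavity, the set where $d>0$ is an interval $(s_1,s_2)$. Unless $d$
vanishes, we have $0<s_1<s_2<\infty$, because the argument of
Eq.~(\ref{eq:contra}) excludes fewer than two sign changes. The determinant
with columns $g(s_1),g(s_2),g(s)$ is non-positive for $s$ in this interval
and non-negative outside it. Its integral against $d$ is thus non-positive.
The cofactors of $g_1(s)$ and $g_3(s)$ are positive, so
\begin{align}
d\perp g_1,g_2\ &\Rightarrow\ \textstyle\int g_3\,d\le0 ,\nonumber\\
d\perp g_2,g_3\ &\Rightarrow\ \textstyle\int g_1\,d\le0 .
\label{eq:signs}
\end{align}

By the first line, the fit to $(g_1,g_2)$ overestimates
$\int g_3S/\int g_jS$ for $j=1,2$. The fit to $(g_j,g_3)$ therefore has a
$k$ at least as large. Since $A_+=\int g_jS/\int g_je^{-ks}$,
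\begin{equation}
A_+[g_1,g_2]\le A_+[g_j,g_3] ,\qquad j=1,2 .
\label{eq:shift}
\end{equation}
For the linear tail, convexity makes the set where $S$ lies {\em below} the
fit an interval. All signs are reversed, the new fit has an $\ell$ at least
as large, and $A_-[g_1,g_2]\ge A_-[g_j,g_3]$.

Next we show that $(v_1,v_2,s)$ and $(v_1,s,s^3)$ are ordered. Set $b=1$,
and regard $f_i=v_i/s$ as functions of $z=s^2/2$. We know that $f_2/f_1$
increases. After dividing by $s$ and subtracting adjacent columns, the
remaining conditions follow from
\begin{equation}
f_i'<0 ,\qquad (f_2'/f_1')'\ge0 ,\qquad f_1''\ge0 .
\label{eq:cond}
\end{equation}
By Eq.~(\ref{eq:vgauss}), $f_i=\int_0^{\Delta_i}dx\,2x\,\phi(x)f(x,z)$,
where
\begin{equation}
f=e^{-z}\sum_{j\ge0}c_jz^j ,\qquad c_j=\frac{(2x^2)^j}{(2j+1)!} .
\end{equation}
Using $(j+1)c_{j+1}=c_jx^2/(2j+3)$, we obtain
\begin{align}
-\partial_zf&=e^{-z}\sum_jc_jz^j\left[1-\frac{x^2}{2j+3}\right] ,
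\nonumber\\
\partial_z^2f&=e^{-z}\sum_jc_jz^j\bigg[1-\frac{2x^2}{2j+3}\nonumber\\
&\qquad\qquad+\frac{x^4}{(2j+3)(2j+5)}\bigg] .
\end{align}
The first series has positive coefficients for $x^2<3$, and the second for
$x^2\le3/2$. This gives the first and last conditions in
Eq.~(\ref{eq:cond}). For $x<x'<\sqrt3$, the ratio of the coefficients of the
first series at $x'$ and at $x$ is
\begin{equation}
\left(\frac{x'}{x}\right)^{2j}\frac{2j+3-x'^2}{2j+3-x^2} ,
\end{equation}
which increases with $j$. Hence $\partial_zf(x',z)/\partial_zf(x,z)$
increases with $z$. Integrating over $x<\Delta_1<x'<\Delta_2$ gives the
middle condition.

Two applications of Eq.~(\ref{eq:shift}) now yield
\begin{equation}
A_+[v_1,v_2]\le A_+[v_1,s]\le A_+[s,s^3] ,
\end{equation}
and the reverse chain holds for $A_-$. Let $\ave{s^2}$ and $\ave{s^4}$ be
the moments of $K$. Then $\int sS=\chi\ave{s^2}/2$ and
$\int s^3S=\chi\ave{s^4}/4$. For the exponential tail these integrals are
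$A_+/k^2$ and $6A_+/k^4$. For the linear tail they are $A_-\ell^2/6$ and
$A_-\ell^4/20$. Therefore
\begin{equation}
\frac95\,\frac{\ave{s^2}^2}{\ave{s^4}}\,\chi\le A_-\le A_+
\le6\,\frac{\ave{s^2}^2}{\ave{s^4}}\,\chi .
\end{equation}
This gives $A_+/A_-\le10/3$. For a gaussian, $\ave{s^4}=3\ave{s^2}^2$, and
Eq.~(\ref{eq:factor2}) follows.

\section{Proof of Eq.~(\ref{eq:hier})}
\label{app:gauss}

The two inequalities below are of the Chebyshev-Markov-Stieltjes type, in
the weighted form due to Posse. We derive them in the form we need.

Put $x=e^{-t\Delta^2/(2N-1)}$ and $q=(2N-1)r^2/\Delta^2$, so that
$B=\int x^q\,d\mu$. The earliest wave sits at the largest point $x_*$ of the
support. The data are the moments of $\mu$ of orders $0$ to $2N-1$. If $\mu$
has at most $N$ points, these moments determine it and the fit is exact.
Otherwise the fit is the Gauss quadrature of $\mu$ \cite{KS}. It has nodes
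$0<x_1<\dots<x_N<x_*$ and weights $w_i>0$, and it integrates polynomials of
degree up to $2N-1$ exactly. In these variables $G_N=w_Nx_N^q$ and
$H_N=\sum_{i<N}w_ix_i^q$. Let $\Pi(x)=\prod_{i<N}(x-x_i)^2$.

For $|r|\le\Delta$ we have $q\le2N-1$. The polynomial
$U=x\,\Pi(x)/[x_N\Pi(x_N)]$ is non-negative for $x\ge0$, and
$U\ge(x/x_N)^{2N-1}$ for $x\ge x_N$. Hence
\begin{equation}
w_N=\int U\,d\mu\ge\mu(\{x_*\})\,(x_*/x_N)^q ,
\label{eq:top}
\end{equation}
which says that $G_N\ge B_1$.

For $|r|>\Delta$ we need $H_N\le B-B_1$, which is trivial if $N=1$.
Otherwise let $V_0$ be the polynomial of degree at most $2N-3$ that matches
$x^q$ and its slope at $x_1,\dots,x_{N-1}$. Since $q>2N-1$, the derivatives
of $x^q$ up to order $2N-2$ are non-negative. The interpolation remainder
then gives $V_0\le x^q$ for $x\ge0$. The Newton coefficients of $V_0$ are
also non-negative, so $V_0/\Pi$ is positive and decreasing for $x>x_{N-1}$.
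It follows that
\begin{equation}
V(x)=V_0(x)-V_0(x_N)\,\Pi(x)/\Pi(x_N)
\end{equation}
obeys $V\le x^q$ for $x\ge0$ and $V\le0$ for $x\ge x_N$. It equals $x_i^q$
at $x_i$ for $i<N$ and vanishes at $x_N$. Thus
\begin{equation}
H_N=\int V\,d\mu\le\int_{x<x_N}x^q\,d\mu\le B-B_1 .
\end{equation}
Integrating the two inequalities over $r$ gives $\Lambda_N\le\Lambda$.

For the limit, regard the fits as measures $\mu_N$ in $t$ on the compact
interval $[t_0,\infty]$. Each has mass $B(Y,0)$. Their Laplace transforms
decrease with $r^2$ and agree with the continuous function $B$ on a grid of
vanishing spacing, so they converge to $B$ on $[0,\Delta^2]$. A Laplace
transform is fixed by its values on an interval. Every weak limit of $\mu_N$
therefore equals $\mu$ at finite $t$, and equality of the masses leaves
nothing at $t=\infty$. Hence $\mu_N\to\mu$ weakly.

Since $\mu$ has an atom at $t_0$, the smallest node in $t$ tends to $t_0$.
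Its weight obeys $\limsup w_N\le\mu([t_0,t_0+\delta])$ for every $\delta>0$,
while Eq.~(\ref{eq:top}) at $q=0$ gives $w_N\ge\mu(\{t_0\})$. Thus
$G_N\to B_1$ and $H_N\to B-B_1$ at every $r$. Both are bounded by
$B(Y,0)\,e^{-t_0r^2}$, and dominated convergence gives
$\Lambda_N\to\Lambda$.

\end{document}
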